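\documentclass[a4paper, 11pt]{article}
\title{On restricted ramification and Greenberg's Generalized Conjecture over a quartic CM-field: a proof by class field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pe}{\mathfrak{p}}
\newcommand{\qu}{\mathfrak{q}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\DeclareMathOperator{\Gal}{Gal}
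\DeclareMathOperator{\Frob}{Frob}
\newcommand{\bbr}[1]{\llbracket #1 \rrbracket}
\newcommand{\wtk}{\widetilde{k}}
\newcommand{\kc}{k^{\mathrm{c}}_\infty}

\begin{document}
\maketitle

\begin{abstract}
Consider a CM-field $k$ with $[k:\Q]\geq 4$, an odd prime $p$ which is completely split in $k$, and a $p$-adic CM-type $\Sigma$. When $k$ is quartic and its cyclotomic unramified Iwasawa module is $\Z_p^2$, Yanagisawa proved the equivalence of four conditions, one of which is Greenberg's Generalized Conjecture. We give a short proof of this theorem by showing that all four conditions hold. The main step works in every degree: the maximal multiple $\Z_p$-extension of $k$ has a $\Sigma$-ramified abelian pro-$p$-extension which is not unramified, as Yanagisawa conjectured. The arithmetic input consists of class field theory and the classical theorems of Dirichlet and Kronecker on units.
\end{abstract}

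\section{Introduction}
Fix an odd prime $p$. Given a number field $k$, write $S_p(k)$ for its set of primes above $p$, $\kc$ for its cyclotomic $\Z_p$-extension, and $\wtk$ for the composite of all its $\Z_p$-extensions. Put $\Lambda\coloneqq\Z_p\bbr{\Gal(\wtk/k)}$.

Take $S\subseteq S_p(k)$ and an algebraic extension $K/k$. An extension of $K$ is \emph{$S$-ramified} if only primes above $S$ ramify in it. The largest $S$-ramified abelian pro-$p$-extension of $K$ is written $M_S(K)$, and its Galois group over $K$ is written $X_S(K)$. For $S=\emptyset$ these are abbreviated to $L(K)$ and $X(K)$, and for $S=S_p(k)$ to $M_p(K)$ and $X_p(K)$. If $k$ is a CM-field, then $k^+$ is its maximal totally real subfield and a bar stands for complex conjugation. A \emph{$p$-adic CM-type} is a set $\Sigma$ with $S_p(k)=\Sigma\sqcup\overline{\Sigma}$.

The purpose of this article is to give a simple proof of the main theorem of Yanagisawa \cite{YanagisawaMain}, which ties together the conjectures recalled below.

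\subsection{Pseudo-null Iwasawa modules}
A finitely generated $\Lambda$-module is \emph{pseudo-null} if it is killed by two relatively prime elements of $\Lambda$.
\begin{conjecture}[Greenberg's Generalized Conjecture (GGC) {\cite[Conjecture~(3.5)]{Greenberg2001}}]
For every number field $k$, the $\Lambda$-module $X(\wtk)$ is pseudo-null.
\end{conjecture}
Its weak form (wGGC) only asks that $X(\wtk)$, unless it is zero, contain a non-zero pseudo-null submodule. For a CM-field $k$ in which $p$ splits completely, Fujii \cite[Theorem~2]{Fujii2017} proved GGC when the class number of $k$ is prime to $p$ and the cyclotomic Iwasawa invariants of $k^+$ all vanish. This extended the work of Itoh \cite{Itoh2011} on abelian quartic fields.

\subsection{Restricted ramification}
Let $k$ be imaginary quadratic with $p=\pe\overline{\pe}$ split. Fujii \cite[Theorem~2]{Fujii2014} showed that $X(\wtk)$ contains a non-zero pseudo-null submodule exactly when $L(\wtk)\neq M_{\{\pe\}}(\wtk)$. Murakami \cite{Murakami2023} obtained cases of wGGC from this criterion and a study of the decomposition groups above $p$. In higher degree, Yanagisawa proposed the following and deduced it from wGGC.
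\begin{conjecture}[{\cite[Conjecture~1.7]{YanagisawaMain}}]\label{conjecture different}
If $p$ splits completely in a CM-field $k$ of degree at least $4$, then $L(\wtk)\neq M_\Sigma(\wtk)$ for every $p$-adic CM-type $\Sigma$.
\end{conjecture}

\subsection{Non-freeness Conjecture}
Ozaki's Non-freeness Conjecture (see \cite[p.~531]{Fujii2022}) predicts that the maximal unramified pro-$p$-extension of $\kc$ never has a non-abelian free pro-$p$ Galois group. Write $\calG^{(2)}(\kc)$ for the maximal metabelian quotient of this Galois group. The conjecture holds for $k$ as soon as $\calG^{(2)}(\kc)$ is not a free metabelian pro-$p$-group. When $p$ splits completely, Fujii \cite[Proposition~2.1]{Fujii2011} derived Ozaki's conjecture from wGGC. For the fields of Conjecture~\ref{conjecture different}, Yanagisawa \cite[Theorem~1.11]{YanagisawaMain} derived it from that conjecture together with a weak form of Greenberg's Conjecture for $k^+$.

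\subsection{Main results}
Our starting point is that Conjecture~\ref{conjecture different} has a direct proof.
\begin{thm}\label{thm different}
Suppose that $p$ splits completely in a CM-field $k$ of degree at least $4$. Then $L(\wtk)\neq M_\Sigma(\wtk)$ for every $p$-adic CM-type $\Sigma$.
\end{thm}
The idea is to find a cyclic extension $K/k$ inside $\wtk$ in which one prime $\pe\in\overline{\Sigma}$ splits completely while all primes of $\Sigma$ ramify. In an abelian pro-$p$-extension of $K$, ramification above $\pe$ disappears over $\wtk$, so $M_{\Sigma\cup\{\pe\}}(K)$ lies in $M_\Sigma(\wtk)$. Comparing the ranks of the global and local units of $K$ shows that it does not lie in $L(\wtk)$.

The main theorem of \cite{YanagisawaMain} (Theorem~1.12 there) asserts that the four conditions below are equivalent. We obtain it in the following stronger form.
\begin{thm}\label{thm main}
Suppose that $p$ splits completely in a quartic CM-field $k$ and that $X(\kc)\simeq\Z_p^2$ as a $\Z_p$-module. Let $\Sigma$ be any $p$-adic CM-type. Then each of the following statements is true. In particular, they are equivalent.
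\begin{enumerate}[label=(\roman*)]
\item The $\Lambda$-module $X(\wtk)$ is pseudo-null (GGC). \label{item 1}
\item Either $X(\wtk)=0$, or $X(\wtk)$ contains a non-zero pseudo-null $\Lambda$-submodule (wGGC). \label{item 2}
\item $L(\wtk)\neq M_\Sigma(\wtk)$. \label{item 3}
\item The pro-$p$-group $\calG^{(2)}(\kc)$ is not free metabelian. \label{item 4}
\end{enumerate}
\end{thm}
The only earlier proof of the equivalence that we know is the one in \cite{YanagisawaMain}. It shows that $X_\Sigma(\wtk)$ is non-zero and has no non-zero pseudo-null submodule, and then determines its structure. For this it uses the torsion theorem of Hida and Tilouine, Greenberg's formula for the rank of $X_p(\wtk)$, the local structure theorems of Iwasawa and Wintenberger, Nguyen Quang Do's theorem on pseudo-null submodules of $X_p(\wtk)$, the weak Leopoldt theorem, a bound on cohomological dimension, and Lyndon's resolution. We use none of these results, and we do not need to determine the structure of $X_\Sigma(\wtk)$.

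What is new here is Theorem~\ref{thm different} and its proof. To pass from it to Theorem~\ref{thm main} we keep three elementary observations of Yanagisawa: Lemma~\ref{lem LM}, the lifting argument of \S\ref{subsection NF}, and the cyclicity of $X_\Sigma(\wtk)$. All three are proved below.

\begin{rem}
Under the hypotheses of Theorem~\ref{thm main}, GGC was known in three cases, as explained in \cite[Remark~1.13 and \S7]{YanagisawaMain}: when $k$ is biquadratic \cite{Bandini2007}, when the class number of $k$ is prime to $p$ \cite{Fujii2017}, and when the class numbers of certain extensions of $k$ satisfy an inequality \cite[Proposition~7.1]{YanagisawaMain}.
\end{rem}

We also recover the other main result of that paper, \cite[Theorem~1.11]{YanagisawaMain}, without assuming Conjecture~\ref{conjecture different}. Write $k^+_\infty$ for the cyclotomic $\Z_p$-extension of $k^+$.
\begin{cor}\label{cor NF}
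Let $k$ be as in Theorem~\ref{thm different}. Assume the weak form of Greenberg's Conjecture for $k^+$, namely that $X(k^+_\infty)$ is zero or contains a non-zero finite submodule. Then $\calG^{(2)}(\kc)$ is not free metabelian, and so $k$ satisfies the Non-freeness Conjecture.
\end{cor}

\subsection*{Structure of the article}
The standard facts that we use are listed in \S\ref{section preliminaries}. Three lemmas follow in \S\ref{section lemmas}. Theorem~\ref{thm different} and Corollary~\ref{cor NF} are proved in \S\ref{section general}, and Theorem~\ref{thm main} in \S\ref{section main}.

\section{Preliminaries}\label{section preliminaries}
\subsection{Class field theory}
Let $K/k$ be a finite Galois extension of number fields and let $S\subseteq S_p(k)$. Put $\calE(K)\coloneqq\Z_p\otimes_\Z\mathcal{O}_K^\times$. Let $U_S(K)$ be the product, over the primes $w$ of $K$ above $S$, of the pro-$p$-completions of the local unit groups $\mathcal{O}_{K_w}^\times$. Global class field theory gives a $\Gal(K/k)$-equivariant exact sequence
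\begin{equation}\label{eq CFT}
\calE(K)\longrightarrow U_S(K)\longrightarrow X_S(K)\longrightarrow X(K)\longrightarrow 0
\end{equation}
(see, for example, \cite[Lemma~1]{Fujii2017}). Here $X(K)$ is finite, and the factor of $U_S(K)$ at $w$ has $\Z_p$-rank $[K_w:\Q_p]$ and maps onto the inertia group of $w$.

Since $p$ is odd, local class field theory shows that the maximal abelian pro-$p$-extension $\Omega$ of $\Q_p$ is the composite of the cyclotomic $\Z_p$-extension $\Q_{p,\infty}$ and the unramified $\Z_p$-extension. We also recall that the kernel of the $p$-adic logarithm $\log\colon\Z_p^\times\to\Q_p$ is the group of roots of unity in $\Z_p^\times$.

\subsection{Pro-$p$-groups}
By Burnside's basis theorem, a closed subgroup of a pro-$p$-group $G$ which surjects onto the abelianization of $G$ is all of $G$. By Nakayama's lemma, an abelian pro-$p$-group with a continuous action of $\Z_p$ is zero if its group of coinvariants is zero. See \cite[Chapters~III and~V]{NSW2008} for both.

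\section{Lemmas on CM-fields}\label{section lemmas}
From here on, $k$ is a CM-field of degree $2d\geq 4$ in which $p$ splits completely, and $\Sigma$ is a $p$-adic CM-type. The first lemma is well known; compare \cite[Proposition~1]{Ozaki1997}.

\begin{lem}\label{lem local}
Let $F$ be $\kc$ or $\wtk$, let $M/k$ be a Galois pro-$p$-extension, and let $v\in S_p(k)$. Then $MF/F$ is unramified above $v$ if and only if the decomposition groups above $v$ in $\Gal(M/k)$ are abelian. In particular, $\wtk\subseteq M_p(k)\subseteq L(\kc)$.
\end{lem}
\begin{proof}
Localize at any prime of $MF$ above $v$. We have $k_v=\Q_p$ and $\Q_{p,\infty}\subseteq F_v\subseteq\Omega$, so $\Omega$ is the maximal unramified pro-$p$-extension of $F_v$. Both conditions therefore say that $M_v\subseteq\Omega$. For the last assertion take $F=\kc$ and $M=M_p(k)$.
\end{proof}

The next lemma supplies the auxiliary field for Theorem~\ref{thm different}.

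\begin{lem}\label{lem split}
For each $\pe\in\overline{\Sigma}$, there is a $\Z_p$-extension of $k$ in which $\pe$ splits completely and every prime of $\Sigma$ ramifies.
\end{lem}
\begin{proof}
Since $d\geq 2$, we can choose $\qu\in\Sigma\setminus\{\overline{\pe}\}$. Let $\Sigma'$ be the CM-type obtained from $\Sigma$ by replacing $\qu$ with $\overline{\qu}$, and put $S\coloneqq\Sigma\cup\Sigma'$. Then $\pe\notin S$.

For $v\in S_p(k)$, let $\iota_v\colon k\to k_v=\Q_p$ be the embedding, so that $\iota_{\overline{v}}(x)=\iota_v(\overline{x})$. For $\Phi\in\{\Sigma,\Sigma'\}$, define
\[
N_\Phi(x)\coloneqq\prod_{v\in\Phi}\iota_v(x)\quad(x\in k^\times),\qquad
\ell_\Phi(u)\coloneqq\sum_{v\in\Phi}\log u_v\quad(u\in U_S(k)).
\]
The product contains one embedding from each conjugate pair. As $k$ is a CM-field, every complex absolute value of the algebraic number $N_\Phi(x)$ is thus $|N_{k/\Q}(x)|^{1/2}$. By Kronecker's theorem, $N_\Phi$ sends units to roots of unity, so $\ell_\Phi$ vanishes on the image of $\calE(k)$. By \eqref{eq CFT} and the finiteness of $X(k)$, it induces a unique $\Z_p$-linear map $\ell_\Phi\colon X_S(k)\to\Q_p$.

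Write $\pe^h=(\pi)$ with $h\geq 1$. Then $\iota_v(\pi)\in\Z_p^\times$ for all $v\in S$, and we put
\[
a\coloneqq\log N_\Sigma(\pi),\qquad b\coloneqq\log N_{\Sigma'}(\pi).
\]
The number $N_{\Sigma'}(\pi)$ has complex absolute value $p^{h/2}$, and $\overline{\pi}/\pi$ generates the ideal $(\overline{\pe}/\pe)^h\neq(1)$. So neither is a root of unity, and
\[
b\neq 0,\qquad b-a=\log\iota_\qu(\overline{\pi}/\pi)\neq 0.
\]

Now set $\ell\coloneqq b\,\ell_\Sigma-a\,\ell_{\Sigma'}$. On the factor of $U_S(k)$ at $\qu$ it equals $b\log$, and on the factor at any other prime of $\Sigma$ it equals $(b-a)\log$. Hence the image of $\ell$ is isomorphic to $\Z_p$, and $\ell$ cuts out an $S$-ramified $\Z_p$-extension in which every prime of $\Sigma$ ramifies. Artin reciprocity for the principal id\`ele $\pi$ gives
\[
0=h\,\ell(\Frob_\pe)+\ell\bigl((\iota_v(\pi))_{v\in S}\bigr)=h\,\ell(\Frob_\pe)+(ba-ab).
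\]
Thus $\ell(\Frob_\pe)=0$, and $\pe$ splits completely.
\end{proof}

\begin{rem}
The ingredients of this proof are classical. The map $N_\Phi$ is the type norm, and $\ell_\Phi$ cuts out the $\Phi$-ramified $\Z_p$-extension. This extension, and the finite splitting of the primes of $\overline{\Phi}$ in it, underlie the method of Itoh and Fujii \cite{Itoh2011, Fujii2017}; see also \cite{YanagisawaFin}. For biquadratic $k$, the numbers $a$, $b$ and $b-a$ agree, up to normalization, with the three factors in the criterion of Mizusawa and Okano for $X(\wtk)=0$ \cite[Corollary~1.2]{MO2026}.
\end{rem}

Let $j$ be the complex conjugation in $\Gal(\kc/k^+)=\Gal(\kc/k)\times\langle j\rangle$. A $\Z_p$-module $A$ on which $j$ acts is the direct sum of its eigenspaces $A^+$ and $A^-$. The following lemma and its proof are due to Yanagisawa \cite[Lemma~2.10]{Yanagisawa2026}, and the first step goes back to Ozaki \cite[Corollary~1]{Ozaki1997}.

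\begin{lem}\label{lem LM}
If $X(\kc)^+=0$, then $M_\Sigma(\kc)=L(\kc)$.
\end{lem}
\begin{proof}
Put $Y\coloneqq X_p(\kc)$. Its group of $\Gal(\kc/k)$-coinvariants is $\Gal(M_p(k)/\kc)$, which is a quotient of $X(\kc)$ by Lemma~\ref{lem local}. So $Y^+$ has trivial coinvariants, and $Y^+=0$ by Nakayama's lemma. Thus $j$ acts on $Y$ as $-1$ and preserves every subgroup. But $j$ interchanges the inertia subgroups above $\Sigma$ with those above $\overline{\Sigma}$, so these two families of subgroups of $Y$ coincide. The field $M_\Sigma(\kc)$ is fixed by the second family, hence by both, and is therefore unramified over $\kc$.
\end{proof}

\section{Results on general CM-fields}\label{section general}
\subsection{Proof of Theorem~\ref{thm different}}
\begin{proof}[Proof of Theorem~\ref{thm different}]
Fix $\pe\in\overline{\Sigma}$. Let $K\subseteq\wtk$ be a finite layer of the $\Z_p$-extension of Lemma~\ref{lem split}, so large that every prime of $\Sigma$ ramifies in $K/k$. Take $\sigma\in\Gal(K/k)$ of order $p$. It belongs to every non-trivial subgroup of the cyclic $p$-group $\Gal(K/k)$, so it fixes every prime of $K$ above $\Sigma$. Put
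\[
M\coloneqq M_{\Sigma\cup\{\pe\}}(K).
\]
This is a Galois pro-$p$-extension of $k$, and $M\wtk/\wtk$ is abelian and $(\Sigma\cup\{\pe\})$-ramified. As $\pe$ splits completely in $K$, the decomposition groups above $\pe$ in $\Gal(M/k)$ lie in the abelian group $\Gal(M/K)$. By Lemma~\ref{lem local}, $M\wtk/\wtk$ is unramified above $\pe$. Hence $M\subseteq M_\Sigma(\wtk)$.

Assume, for a contradiction, that $M\subseteq L(\wtk)$. Let $w$ be a prime of $K$ above $\Sigma$, and let $D\subseteq\Gal(M/k)$ be the decomposition group of a prime of $M$ above $w$. It contains both a lift of $\sigma$ and the inertia group of $w$ in $\Gal(M/K)$, and it is abelian by Lemma~\ref{lem local}. Letting $w$ vary, we find that
\begin{equation}\label{eq trivial}
\text{$\sigma$ acts trivially on the image of $U_\Sigma(K)$ in $\Gal(M/K)$.}
\end{equation}

For a $\Z_p[\langle\sigma\rangle]$-module $A$, put $A^*\coloneqq(\sigma-1)(\Q_p\otimes_{\Z_p}A)$. This is the canonical complement of the $\sigma$-invariants in $\Q_p\otimes_{\Z_p}A$, so the functor $A\mapsto A^*$ is exact. From \eqref{eq CFT} we get an exact sequence
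\[
\calE(K)^*\xrightarrow{\ \delta\ }U_\Sigma(K)^*\oplus U_{\{\pe\}}(K)^*\longrightarrow\Gal(M/K)^*.
\]
By \eqref{eq trivial}, the image of $\delta$ contains $U_\Sigma(K)^*\oplus 0$.

We count dimensions. Let $n\coloneqq[K:k]$ and let $K_0$ be the fixed field of $\sigma$. The groups $U_\Sigma(K)$ and $U_\Sigma(K_0)$ have ranks $dn$ and $dn/p$. Since $K$ and $K_0$ are totally imaginary, Dirichlet's unit theorem shows that $\calE(K)$ and $\calE(K_0)$ have ranks $dn-1$ and $dn/p-1$. Therefore
\[
\dim\calE(K)^*=dn-\frac{dn}{p}=\dim U_\Sigma(K)^*.
\]
It follows that the image of $\delta$ is exactly $U_\Sigma(K)^*\oplus 0$. In other words, the map $\calE(K)^*\to U_{\{\pe\}}(K)^*$ is zero.

However, $\calE(K)^*\neq 0$, so there is a unit $\varepsilon$ of $K$ such that $\sigma(\varepsilon)/\varepsilon$ has infinite order. This element still has infinite order in each completion of $K$ above $\pe$, so its image in $U_{\{\pe\}}(K)^*$ is non-zero. This contradiction shows that $M\not\subseteq L(\wtk)$, and hence $L(\wtk)\neq M_\Sigma(\wtk)$.
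\end{proof}

\subsection{Non-freeness}\label{subsection NF}
The next proof combines Theorem~\ref{thm different} with a condensed form of the lifting argument in \cite[\S5.2]{YanagisawaMain}.

\begin{prop}\label{prop NF}
If $X(\kc)^+=0$, then $\calG^{(2)}(\kc)$ is not a free metabelian pro-$p$-group.
\end{prop}
\begin{proof}
Let $\calM$ be the maximal $\Sigma$-ramified metabelian pro-$p$-extension of $\kc$. It contains $M_\Sigma(\wtk)$, because $\wtk/\kc$ is abelian and unramified. By Lemma~\ref{lem LM}, the surjection
\[
\rho\colon\Gal(\calM/\kc)\longrightarrow\calG^{(2)}(\kc)
\]
is an isomorphism on abelianizations. If $\calG^{(2)}(\kc)$ were free metabelian, then $\rho$ would have a homomorphic section, and this section would be surjective by Burnside's basis theorem. Then $\rho$ would be injective and $\calM/\kc$ unramified. This gives $M_\Sigma(\wtk)=L(\wtk)$, contrary to Theorem~\ref{thm different}.
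\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor NF}]
If $\calG^{(2)}(\kc)$ is free metabelian, then its abelianization $X(\kc)$ is torsion-free. So $X(k^+_\infty)\simeq X(\kc)^+$ has no non-zero finite submodule, and it vanishes by assumption. This contradicts Proposition~\ref{prop NF}.
\end{proof}

\section{Proof of Theorem~\ref{thm main}}\label{section main}
Now assume that $d=2$ and $X(\kc)\simeq\Z_p^2$. Put $\Gamma\coloneqq\Gal(\wtk/k)$, $H\coloneqq\Gal(\wtk/\kc)$ and $R\coloneqq\Z_p\bbr{H}$.

\subsection{Proof of \ref{item 3} and \ref{item 4}}
Statement~\ref{item 3} is a case of Theorem~\ref{thm different}.

The sequence \eqref{eq CFT} for $K=k$ and $S=S_p(k)$ is compatible with $j$. In it, $\calE(k)^-$ is finite and $U_S(k)^-$ has rank $2$. As $\Gamma$ is the quotient of $X_p(k)$ by its torsion subgroup, $\Gamma^-$ has rank $2$. Moreover $\Gamma^-\subseteq H$, since $j$ acts trivially on $\Gamma/H$. By Lemma~\ref{lem local}, $H$ is a quotient of $X(\kc)\simeq\Z_p^2$. Comparing ranks, we see that $X(\kc)\to H$ is an isomorphism and that $X(\kc)^+=0$. Proposition~\ref{prop NF} now gives \ref{item 4}, and Lemma~\ref{lem LM} gives
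\begin{equation}\label{eq LM}
M_\Sigma(\kc)=L(\kc)=\wtk.
\end{equation}

\subsection{Proof of \ref{item 1} and \ref{item 2}}
We first check that $X_\Sigma(\wtk)$ is cyclic over $R$, as was noted in \cite[Remark~5.4]{Yanagisawa2026}. Put $G\coloneqq\Gal(M_\Sigma(\wtk)/\kc)$. The extension $M_\Sigma(\wtk)/\kc$ is $\Sigma$-ramified, so its maximal abelian subextension is $\wtk$ by \eqref{eq LM}. Thus $G$ has abelianization $H\simeq\Z_p^2$ and closed commutator subgroup $X_\Sigma(\wtk)$. By Burnside's basis theorem, $G$ has two topological generators. Let $c$ be their commutator. Then $Rc$ is a closed normal subgroup of $G$ with abelian quotient, and hence
\[
X_\Sigma(\wtk)=Rc.
\]

By \ref{item 3}, the surjection $X_\Sigma(\wtk)\to X(\wtk)$ kills $gc$ for some non-zero $g\in R$. Write $\Lambda=R\bbr{T}$, where $1+T\in\Gamma$ lifts a topological generator of $\Gamma/H$, and choose $r\in R$ with $Tc=rc$. Both $g$ and $T-r$ annihilate the cyclic module $X(\wtk)$. If $r$ is a unit, then so is $T-r$, and $X(\wtk)=0$. Otherwise the inclusion $R\subseteq\Lambda$ induces an isomorphism $R\simeq\Lambda/(T-r)$, so $T-r$ is a prime element which does not divide $g$. In either case $X(\wtk)$ is pseudo-null. This is \ref{item 1}, and \ref{item 2} follows by taking the submodule to be $X(\wtk)$ itself. \qed

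\subsection*{Use of AI}
This article, including its new arguments, was produced by an AI system (Claude, Anthropic).

\end{document}
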